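# The Fixed-Parameter Tractability Border for Ontology Mediated Queries with Disjunction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which classes of ontology mediated queries (OMQs) with disjunctive ontologies are fixed-parameter tractable (fpt) in the size of the OMQ. Earlier characterisations cover only Horn ontologies. We treat monadic disjunctive Datalog over schemas of unrestricted arity, which subsumes unions of conjunctive queries under $\mathcal{ALCI}$ ontologies and under the unary negation fragment. Assuming FPT ≠ W[1], a recursively enumerable class of Boolean OMQs is fpt iff each member has polynomial data complexity and the class has bounded semantic submodular width. Every other class is W[1]-hard or contains a coNP-hard query. For description logics, treewidth takes the place of submodular width.

## 1 Introduction

An OMQ combines a database query with an ontology and asks whether the query holds in every model of the ontology and the data. Since OMQs are small compared with databases, one hopes to evaluate an OMQ $Q$ over a database $D$ in time $f(Q)\cdot|D|^{c}$. For a class $\mathbb Q$ of OMQs, this parameterized problem is denoted p-OMQ($\mathbb Q$).

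For Horn ontologies the border is known. Building on Grohe's theorem [18], bounded semantic treewidth was shown to be the criterion for $\mathcal{ELHI}_\bot$ [3] and for guarded TGDs of bounded arity [2]. Feier [15] removed the arity bound, using the work of Marx [23] and of Chen et al. [13]. Her criterion is bounded semantic submodular width, under the Exponential Time Hypothesis (ETH). These results all depend on the chase, so they do not reach the basic description logic $\mathcal{ALC}$. With disjunction, there is a dichotomy for data complexity [7,10,14,20,26], and there are fpt algorithms for databases of bounded cliquewidth [22].

The question we answer is: *which classes of OMQs with disjunction are fpt over arbitrary databases?* We work with monadic disjunctive Datalog (MDDLog). OMQs built from unions of conjunctive queries (UCQs) and ontologies in $\mathcal{ALCI}$ or the unary negation fragment translate effectively into it [7].

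**Main Result 1.** Let $\mathbb Q$ be a recursively enumerable (r.e.) class of Boolean MDDLog OMQs. Assuming FPT ≠ W[1], p-OMQ($\mathbb Q$) is fpt iff every member of $\mathbb Q$ has PTime data complexity and $\mathbb Q$ has bounded semantic submodular width.

The proof computes from each OMQ some finite *templates*, which capture the reasoning by cases, and *obstructions*, which capture the joins. These give a syntactic criterion.

**Main Result 2.** In the same setting, p-OMQ($\mathbb Q$) is fpt iff all templates have cyclic polymorphisms and the obstructions have bounded submodular width.

**Main Result 3.** Assuming FPT ≠ W[1], an r.e. class of Boolean OMQs from ($\mathcal{ALCI}$, UCQ) is fpt iff every member has PTime data complexity and, for some $k$, every member is equivalent to such an OMQ whose UCQ has treewidth at most $k$.

Disjunction causes two new difficulties. First, a query can no longer be evaluated by finding one match, because every match contributes a constraint.

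**Example 1.** Let the ontology colour each element 0 or 1. Let $q_i$ hold if an element of $P_c$ has colour $1-c$, or if the colours on some closed $R$-walk of length $i$ have odd sum. These queries have treewidth two. Evaluating the $i$-th OMQ means solving up to $|D|^i$ linear equations, which an fpt algorithm cannot even list.

Second, a lower bound must control the choices of the ontology on a large database without creating new matches.

We also need two auxiliary results for which the published statements do not suffice, and we prove both. The algorithms of Bulatov [10] and Zhuk [26] for tractable constraint satisfaction problems (CSPs) depend superpolynomially on the template (see [5]), and our templates grow with the parameter. Section 4 therefore gives an algorithm with a fixed exponent. Marx's lower bound assumes ETH, which has recently been refuted (see [21]). Section 5 therefore derives W[1]-hardness from his flows.

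## 2 Preliminaries

**Structures.** Relation symbols have positive arity. A database is a finite nonempty set of facts. A *$\Gamma$-coloured structure* is a finite structure, possibly with isolated elements, in which every element has a colour from $\Gamma$. Homomorphisms between coloured structures preserve colours. A *core* is a structure all of whose endomorphisms are automorphisms. The hypergraph of a structure has as edges the singletons and the element sets of its facts.

**Ontology Mediated Queries.** We present an OMQ as $Q=(\Gamma,\mathbf S,\mathcal F)$, where $\mathcal F$ is a finite set of $\Gamma$-coloured $\mathbf S$-structures called *patterns*. A coloured structure is *valid* if no pattern maps into it. We have $D\models Q$ iff $D$ has no valid colouring. Thus the ontology says that each element has a colour, and $\mathcal F$ is a UCQ.

Every Boolean MDDLog program takes this form with the same hypergraphs, using sets of derived predicates as colours. Containment of OMQs is decidable [14]. We ignore OMQs that are true on all databases.

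**Submodular Width.** The width $\mathrm{smw}(H)$ of a hypergraph is the least $k$ with the following property. For every monotone submodular $b$ with $b(\emptyset)=0$ and $b(e)\le1$ on all edges, some tree decomposition has $b\le k$ on all bags.

This width is computable, and the width of a disjoint union is the maximum over its parts. It does not increase when a vertex is deleted or a connected set is contracted: pull $b$ back and transfer the decomposition. It increases by at most one when a new vertex is added to some edges.

The width of an OMQ is the maximum over its patterns. Its *semantic width* is the least width of an equivalent OMQ. We use two known results.

- **(K1)** [1] Let $\mathrm{smw}(G)\le k$. In time $f(G)|D|^{O(k)}$ one can list at most $f(G)$ tree decompositions of $G$, with a set of assignments for each bag. A map $G\to D$ is a homomorphism iff, for some listed decomposition, it restricts to a listed assignment on every bag.
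- **(K2)** [23, Sections 5 and 6] There is $c>0$ such that, for every $k$, each hypergraph of sufficiently large width contains $k$ disjoint cliques with a flow of value $ck^{-3/2}$ between every two of them. Over all these flows, the paths meeting any one edge have total weight at most 1. Here a clique is a set of pairwise adjacent vertices.

**Templates.** A *template* is a finite structure $\mathfrak T$, and CSP($\mathfrak T$) asks whether a given instance maps into it. A polymorphism of arity at least two is *cyclic* if it is invariant under rotating its arguments. The *girth* of an instance is the least number of constraints on a cycle of its incidence multigraph.

- **(K3)** [6,11,20] If a core $\mathfrak T$ has no cyclic polymorphism, then for every $g$, CSP($\mathfrak T$) is NP-hard on instances of girth greater than $g$.

## 3 Normalizing OMQs: Templates and Obstructions

The normal form follows the ideas of Feder and Vardi [14] and of Bodirsky, Madelaine and Mottet [8]. What we add is control of the width, and a reduction whose exponent does not depend on the OMQ.

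### 3.1 Connected OMQs

An OMQ is *connected* if its patterns are. Choosing one component from each pattern of $Q$, in all possible ways, gives connected OMQs whose conjunction is $Q$. Repeatedly discard one that is implied by another. The remaining $Q_j$ are the *conjuncts* of $Q$.

**Lemma 2.** For each conjunct $Q_j$ one can compute a possibly empty $D_j$ such that $D\models Q_j$ iff $D\uplus D_j\models Q$. A conjunction of OMQs of width at most $k$ is equivalent to an OMQ of width at most $k$.

*Proof.* For each $i\ne j$, find a database satisfying $Q_i$ but not $Q_j$. Let $D_j$ be their disjoint union. It satisfies all other conjuncts, and it falsifies $Q_j$ by connectedness. For the second statement, use tuples of colours and disjoint unions of patterns. ∎

### 3.2 Gluing

**Lemma 3.** Let $Q$ be connected, of width at most $k$, with patterns of at most $m$ elements. One can compute new colours and a decidable class of *good* coloured structures such that:

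1. $D\not\models Q$ iff $D$ has a good colouring;
2. a structure that maps into a good one is good, and so is the union of two good structures sharing at most one element;
3. every structure that is not good receives a homomorphism from a connected one that is not good, has at most $m$ elements and has width at most $k+1$.

*Proof.* A *test* is a connected rooted $\Gamma$-coloured structure with at most $m$ elements whose width, after deleting the root, is at most $k$. Each pattern, rooted anywhere, is a test. For a nonempty set $\Theta$ of tests with the same root colour, let $W_\Theta$ be their union glued at the roots. The new colours are those $\Theta$ for which $W_\Theta$ is valid and every test mapping into $W_\Theta$ belongs to $\Theta$.

Given a colouring $\chi$ of $A$ by new colours, let $A^+$ arise by attaching a copy of $W_{\chi(a)}$ at each $a$. Call $(A,\chi)$ good if $A^+$ is valid and, for each $a\in A$, every test mapping into $(A^+,a)$ belongs to $\chi(a)$.

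(1) A good colouring yields a valid one. Conversely, in a valid $A$, colour each $a$ by the tests mapping into $(A,a)$. Then $A^+$ retracts onto $A$, so this colouring is good.

(2) The first statement and the case of disjoint unions are immediate. Let good $A$ and $B$ share $v$. Let $h$ map a test $T$ into $(A\cup B)^+$, by symmetry with the root in $A^+$. Take a component of $T-h^{-1}(v)$ that is mapped outside $A^+$. Its facts, with all elements outside the component identified to a root, form a test mapping into $(B^+,v)$. This test lies in $\chi(v)$, so it maps into $W_{\chi(v)}$. The same holds for facts mapped entirely to $v$. Hence $T$ maps into $A^+$ with the same image of the root.

(3) Take a test $T\to A^+$ witnessing that $A$ is not good. Contract each connected component of the facts mapped into attached copies, and drop those facts. The result $T^\flat$ maps into $A$ and inherits colours from it. Since $T\to(T^\flat)^+$, it is not good. Its width is at most $\mathrm{smw}(T)\le k+1$. ∎

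Form a structure on the new colours with one relation $R_G$ for each connected $\mathbf S$-structure $G$ with at most $m$ elements. It consists of the good colourings of $G$. By Lemma 3, a colouring $\chi$ of $D$ is good iff $\chi\circ h\in R_G$ for all $G$ and all $h:G\to D$. We may therefore restrict the colours to a core $\mathfrak T$ of this structure, called the *template* of $Q$. Lemma 3 remains true for these colours.

An *obstruction* is a coloured core that is not good and is minimal in the homomorphism order with this property. There are finitely many obstructions, and they are connected and computable. A structure is good iff no obstruction maps into it. The templates and obstructions of an arbitrary OMQ are those of its conjuncts.

Let $g$ bound the number of facts in a structure with $m$ elements. For an instance $I$ of CSP($\mathfrak T$), let $\widehat I$ be the database obtained by replacing each constraint $R_G(\bar x)$ with a copy of $G$ on $\bar x$.

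**Lemma 4.** If $\mathfrak T$ has no cyclic polymorphism, then $Q$ is coNP-hard in data complexity.

*Proof.* Let $I$ have girth greater than $g$. A good colouring of $\widehat I$ solves $I$. Conversely, colour $\widehat I$ by a solution. The image of an obstruction would lie in at most $g$ copies. These are good and are glued like a forest, so their union is good by Lemma 3(2), a contradiction. Now apply (K3). ∎

### 3.3 Forcing Colours

The next lemma adapts an argument of Nešetřil and Zhu [24].

**Lemma 5.** One can compute an instance $L$ of girth greater than $g$, with a solution $\pi$, such that every solution is $\alpha\circ\pi$ for an automorphism $\alpha$ of $\mathfrak T$. Moreover, $L$ has *terminals* $r_c,x_c\in\pi^{-1}(c)$, for all colours $c$, at pairwise distance greater than $g$.

*Proof.* It suffices to prove existence. Fix a small $\eta>0$, then a large $\Delta$, and let $N\to\infty$. Take a set $V_c=\pi^{-1}(c)$ of $N$ variables for each colour $c$. Impose on $V_c$ the unary relations containing $c$.

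For each tuple $(c_1,\dots,c_j)$ of a relation $R$ with $j\ge2$, do the following $\Delta$ times independently. Choose random bijections $\sigma_i:[N]\to V_{c_i}$ and add the constraints $R(\sigma_1(n),\dots,\sigma_j(n))$ for $n\in[N]$.

This is a random lift, so its girth exceeds $g$ with probability bounded away from zero [17]. With probability tending to one, the constraints added for each tuple have two further properties.

- Any subsets of $V_{c_1},\dots,V_{c_j}$ of size at least $\eta N$ span one of them. Indeed, each round fails with probability $e^{-\Omega_\eta(N)}$, and there are at most $2^{jN}$ choices of subsets.
- For any set $X$ of variables and any two positions, at most $\Delta|X|(|X|/N+\eta)$ of them have both positions in $X$. This is expander mixing, as the second singular value is $O(\Delta^{3/4})$ [16].

Fix such an $L$ and a solution $\chi$. Choose for each $c$ a colour that $\chi$ uses at least $\eta N$ times on $V_c$. By the first property, every such choice is an endomorphism, hence an automorphism. Two automorphisms cannot differ in just one point, so the choice $\alpha$ is unique. The set $X$ where $\chi\ne\alpha\circ\pi$ therefore has size $O(\eta N)$, with constants depending only on $\mathfrak T$.

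Let $x\in X\cap V_c$. Some tuple leaves its relation when one entry $\alpha(c)$ is replaced by $\chi(x)$. Otherwise, replacing entries one at a time, the map sending $\alpha(c)$ to $\chi(x)$ and fixing the rest would be a non-injective endomorphism. Hence $x$ occurs in $\Delta$ constraints that have a second position in $X$. The second property gives $\Delta|X|\le O(\eta)\Delta|X|$, so $X$ is empty.

Finally, the degree is bounded, so distant terminals exist for large $N$. ∎

**Lemma 6.** Given an obstruction $G$ of $Q$ and a coloured structure $B\to G$, one can compute in time $f(Q)|B|^{O(1)}$ a database $D$ with $D\models Q$ iff $G\to B$.

*Proof.* Take one copy of $\widehat L$ for each element $v$ of $B$, and glue all copies along the terminals $r_c$. If $v$ has colour $c$, identify it with the terminal $x_c$ of its own copy. Add the facts of $B$ and forget the colours.

In a good colouring, all copies use the same automorphism $\alpha$. So $B$ receives its original colouring composed with $\alpha$. If $G\to B$, this violates $R_G$, because $\alpha^{-1}$ preserves $R_G$.

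If $G\not\to B$, then $B$ is good by the minimality of $G$. Colour all copies by $\pi$ and suppose an obstruction maps into $D$. Its image lies in a union of disjoint parts of $B$ and at most $g$ constraint copies. A cycle among these pieces would give a short cycle in $L$ or a short path between two terminals. So their union is good by Lemma 3(2), a contradiction. ∎

## 4 Solving Templates with a Fixed Exponent

**Theorem 7.** There are a constant $c$, a computable $f$ and an algorithm that decides an instance $I$ over a template $\mathfrak T$ with a cyclic polymorphism in time $f(\mathfrak T)|I|^c$.

Several notions below have predecessors. Stable sets are modelled on Zhuk's strong subalgebras [26,27] and on Brady's stable subalgebras [9]. Critical systems adapt Zhuk's crucial instances, and strands adapt those of Bulatov [10].

Zhuk's irreducibility and Bulatov's block-minimality require *every value* to extend to a solution of certain subinstances. We require only one solution in each congruence class. This keeps the recursion small, but it needs a new correctness proof.

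Pass to the core of $\mathfrak T$ and choose a minimal Taylor algebra preserving its relations [4]. One can be computed: among its idempotent Siggers polymorphisms, take one generating a minimal clone. In this section, all algebras are finite members of the variety of this algebra. In particular, they are idempotent.

A nonempty subalgebra $C$ *absorbs* $B$ if some ternary term takes values in $C$ whenever two of its arguments lie in $C$. An algebra is *absorption-free* if no proper subalgebra absorbs it. Products of such algebras are absorption-free.

We view a subdirect relation $\rho\le X\times Y$ as a bipartite graph. Being connected in it is a congruence on each side, called *linkedness*, and $\rho$ is *linked* if the graph is connected. For a subdirectly irreducible (SI) algebra $E$, let $\mu_E$ be its monolith and $\zeta_E$ the centralizer of $\mu_E$. If $\mu_E$ is nonabelian, then $\zeta_E=0$.

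We use four published facts.

- **(F1)** In each algebra, one ternary term witnesses all absorptions [4, Section 5].
- **(F2)** Let $\rho\le X\times M$ be subdirect with $M$ absorption-free. The set of elements adjacent to all of $M$ is empty or absorbs $X$. If $X$ is also absorption-free and $\rho$ is linked, then $\rho=X\times M$ [4, Section 4; 6].
- **(F3)** Abelian algebras are affine, so their subalgebras and quotients are abelian and absorption-free. If $\beta$ is an abelian congruence, so is $(\beta\vee\kappa)/\kappa$ for every congruence $\kappa$ [25, Section 3].
- **(F4)** Let $\mu_E$ be abelian. As a subalgebra of $E^2$, it is generated by the diagonal and any other pair. There are an SI algebra $E^\Delta$ whose monolith is abelian and is its own centralizer, a subalgebra $Z$ that is a transversal for this monolith, and a surjective homomorphism $\delta:\mu_E\to E^\Delta$. The preimage of $Z$ is the diagonal, and $\delta(a,b),\delta(a',b')$ lie in one monolith class iff $a\,\zeta_E\,a'$ [25, Section 3 and Corollary 4.8].

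In (F4), $\delta(a,\cdot)$ is injective. Indeed, a weak difference term computes $x-y+z$ on each $\mu_E$-class, so $\delta(a,b)=\delta(a,c)$ implies $\delta(a,a)=\delta(a,c-b+a)$.

### 4.1 Stable Sets

A *step* of $B$ is a proper subalgebra of one of two kinds. An *absorbing step* absorbs $B$. A *block step* is a fibre of a homomorphism from $B$ onto a simple absorption-free algebra. Every nontrivial algebra has a step, obtained from a simple quotient.

A set is *stable* in $A$ if it is reached from $A$ by a possibly empty chain of steps. An element is *top* if its singleton is stable, and $\mathrm{Top}(A)$ is the set of top elements. All elements of an abelian algebra are top.

**Lemma 8.**

(a) If stable sets $S,T$ of $A$ meet, then $S\cap T$ is stable in $T$. Each step of a chain for $S$, intersected with $T$, becomes an equality or a step of the same kind and with the same quotient. Hence $\mathrm{Top}(S)=S\cap\mathrm{Top}(A)$. Also, a homomorphism from $A$ onto a simple absorption-free algebra is onto or constant on each stable set.

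(b) If $\rho\le X\times M$ is subdirect and linked, and $M$ is absorption-free, then $\mathrm{Top}(X)\times M\subseteq\rho$.

(c) A surjective homomorphism $f:A\to A'$ pulls stable sets back to stable sets, and $f(\mathrm{Top}(A))=\mathrm{Top}(A')$.

(d) Let $\mathrm{Top}(T)\subseteq X\le T$. Then $\mathrm{Top}(T)\subseteq\mathrm{Top}(X)$. If $\rho\le X\times M$ is subdirect and $M$ is abelian, then every element of $M$ has a neighbour in $\mathrm{Top}(T)$.

*Proof.* (a) Let $C,C'$ be intersecting steps of $B$. If $C$ absorbs $B$, then $C\cap C'$ absorbs $C'$. Now let $C$ be a fibre of $\varphi:B\to M$. If $C'$ absorbs $B$, then $\varphi(C')$ absorbs $M$ and so equals $M$. If $C'$ is a fibre of $\varphi'$, then either $C=C'$ or the image of $(\varphi,\varphi')$ is linked. In the latter case that image is full by (F2), and again $\varphi(C')=M$. Induction along the two chains gives (a).

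(b) It suffices to show that $\rho$ stays subdirect and linked when $X$ is replaced by a step $X'$. Suppose $X'$ absorbs $X$. For large $n$, the pairs in $M^2$ joined by a walk of length $2n$ through $X'$ absorb $M^2$, so all pairs are joined.

Repeated absorbing steps lead to an absorption-free subalgebra. By (F2), the elements adjacent to all of $M$ therefore form a nonempty set that absorbs $X$. This set meets every block step, which settles the other case.

(c) Steps pull back to steps, which gives the first statement and one inclusion. For the other, let $a\in\mathrm{Top}(C)$ for a step $C$ of $A$. By induction, $f(a)\in\mathrm{Top}(f(C))$. If $C$ absorbs $A$, then $f(C)$ absorbs $A'$ and we are done.

Otherwise $C$ is a fibre of some $\varphi:A\to M$. If the image of $(f,\varphi)$ is not linked, then $f(C)$ is a block step of $A'$. If it is linked, let $Y\subseteq f(C)$ be the set of elements adjacent to all of $M$. By (b) and (F2), $Y$ is nonempty and absorbs both $A'$ and $f(C)$. Applying (b) to $f(C)$ gives $f(a)\in Y$. By (a), $f(a)\in\mathrm{Top}(Y)\subseteq\mathrm{Top}(A')$.

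(d) Every step of $T$ contains a top element, so it meets $X$ in a step of $X$ or in all of $X$. The first claim follows by induction. For the second, pass to an absorbing step if there is one. Its intersection with $X$ has an absorbing neighbourhood, which is all of $M$. Otherwise pass to a block containing a neighbour of the given element. Then use induction. ∎

A set is *firm* in $A$ if it is the image of a stable set under a homomorphism onto $A$. By Lemma 8, a firm set $B$ satisfies $\mathrm{Top}(B)=B\cap\mathrm{Top}(A)\neq\emptyset$, and its stable subsets are firm. Fibre products show two more things. The neighbourhood of a firm set in a subdirect relation is firm, and a nonempty intersection of two firm sets is firm in each of them. The last assertion of Lemma 8(a) also holds for firm sets.

**Lemma 9.** Suppose stable sets, each with a chosen chain, have empty intersection. Move them up their chains as long as the intersection stays empty, and discard those that reach the whole algebra. The remaining sets $C_i$ are steps of their predecessors $B_i$. Either there are two, both absorbing, or all are block steps.

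*Proof.* For each $j$ there is $a_j\in B_j\cap\bigcap_{i\ne j}C_i$. If at least three steps remain and all are absorbing, apply the term of (F1) for $\bigcap_iB_i$ to $a_1,a_2,a_3$. This gives a common element, a contradiction.

Suppose $C_1$ is absorbing and $C_2$ is a fibre of $\varphi:B_2\to M$. Put $T=B_1\cap B_2\cap\bigcap_{i>2}C_i$. As $\varphi(a_1)\ne\varphi(a_2)$, we have $\varphi(T)=M$. Since $T\cap C_1$ absorbs $T$, it also maps onto $M$, so it meets $C_2$. This is again a contradiction. ∎

**Lemma 10.** Let $\rho\le X\times Y$ be subdirect. Let $B\subseteq Y$ be firm and contained in one linkedness class, and let $\varphi$ map $B$ onto a nontrivial simple absorption-free $M$. Then every top $x\in X$ with a neighbour in $B$ has a neighbour in every fibre of $\varphi$.

*Proof.* Let $B_0=B$, and let $B_{i+1}$ be the neighbourhood of $B_i$. These sets are firm. If the relation that $\varphi$ induces between $B_1$ and $M$ is linked, use Lemma 8(b). Otherwise, since $M$ is simple, it is a homomorphism $\varphi_1:B_1\to M$.

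Put $\varphi_0=\varphi$. Given $\varphi_i$ with $i\geq1$, the relation it induces between $B_{i+1}$ and $M$ gives a top element of $B_{i-1}$ only one neighbour. By Lemma 8(b) it is not linked, so it is a homomorphism $\varphi_{i+1}$ extending $\varphi_{i-1}$. Thus $\varphi$ extends to a function that is constant along the edges of $\rho$. This is impossible, because $B$ lies in one linkedness class. ∎

**Lemma 11.** Let $f:A\to E$ and $g:A\to E'$ be homomorphisms into SI algebras that are onto modulo $\zeta_E$ and $\zeta_{E'}$, respectively. Let $\mu_E$ be abelian, let $\gamma\le f^{-1}(\mu_E)\wedge g^{-1}(\mu_{E'})$ be a congruence, and let $s\,\gamma\,t$ be top elements. Suppose no $x\,\gamma\,s$ has $f(x)=f(t)$ and $g(x)=g(s)$. Then $\mu_{E'}$ is abelian and $f^{-1}(\zeta_E)=g^{-1}(\zeta_{E'})$.

*Proof.* We first show that $\alpha=\gamma\wedge\ker g$ lies below $\ker f$. Otherwise, by (F4), the map $(x,x')\mapsto\delta(f(x),f(x'))$ sends $\alpha$ onto $E^\Delta$. Restrict $x$ to the $f^{-1}(\zeta_E)$-class of $s$, which is stable. Relating $x$ to the values $\delta(f(x),f(x'))$ with $x\,\alpha\,x'$ gives a subdirect relation with one monolith class of $E^\Delta$. It is linked, as every $x$ is adjacent to the element of $Z$ in that class.

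By Lemma 8(b), some $x'\,\alpha\,s$ has $\delta(f(s),f(x'))=\delta(f(s),f(t))$. Then $f(x')=f(t)$, contrary to the hypothesis.

Next we show $\gamma\wedge\ker f\le\ker g$. If $\mu_{E'}$ is abelian, this is symmetric. Otherwise $g$ is onto. Let $X$ be the $\gamma$-class of $s$, and take a chain $g(X)=B_0>\dots>B_n=\{g(s)\}$. Let $i<n$ be maximal such that some $x\in X$ has $f(x)=f(t)$ and $g(x)\in B_i$.

The step $B_{i+1}$ is not absorbing. If it were, $X\cap g^{-1}(B_{i+1})$ and $X\cap g^{-1}(B_i)$ would have the same image in the abelian algebra $f(X)$. So it is a block step.

If $\gamma\wedge\ker f\not\le\ker g$, then in the relation between $A/(\gamma\wedge\ker f)$ and $E'$, linkedness contains $\mu_{E'}$. Lemma 10 gives the class of $t$ a neighbour in $B_{i+1}$, contradicting the choice of $i$.

Put $\eta=\gamma\wedge\ker f=\gamma\wedge\ker g$. The congruence $\gamma/\eta$ is abelian and $g(s)\ne g(t)$, so $\mu_{E'}$ is abelian by (F3).

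Finally, $(x,x')\mapsto\delta(f(x),f(x'))$ maps the algebra $\gamma$ onto $E^\Delta$, and the preimage of $Z$ is $\eta$. No nonzero congruence of $E^\Delta$ has $Z$ as a union of classes. So the kernel of this map is the largest congruence of the algebra $\gamma$ that has $\eta$ as a union of classes. The same holds for $g$. Restricting this common kernel to the diagonal gives $f^{-1}(\zeta_E)=g^{-1}(\zeta_{E'})$. ∎

### 4.2 Critical Systems

A *network* $J$ has variables $y$ with algebras $D_y$, and *links* $e=(y,f,z,g)$, where $f:D_y\to E_e$ and $g:D_z\to E_e$ are surjective homomorphisms. A solution $s$ satisfies $f(s_y)=g(s_z)$ for all links. It is a *top solution* if all its values are top.

A *realization* of a walk in $J$ chooses a value at each position so that every traversed link holds. The network is *cycle-consistent* if every closed walk at any $y$ has, for each $a\in D_y$, a realization from $a$ to $a$.

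The link $e$ *carries* a congruence $\zeta$ of $D_y$ if $\ker f\le\zeta$. It then transports $\zeta$ to $g^{-1}(f(\zeta))$, and likewise in the other direction. The *strand* of $(y,\zeta)$ consists of all variables and links reached by repeated transport. In a cycle-consistent network, transport along a closed walk fixes every class. So each variable $z$ of the strand receives a well-defined congruence $\zeta_z$, and the quotients $D_z/\zeta_z$ are canonically identified.

A network is *tame* if it is cycle-consistent and, for every $y$ and every congruence $\zeta\ne1$ of $D_y$, each $\zeta$-class contains the $y$-value of a solution of the strand of $(y,\zeta)$.

A *cover* of $J$ is a network made of copies of variables of $J$ and copies of links of $J$ between them, possibly composed with quotient maps. Its closed walks and strands project into those of $J$. Hence covers of tame networks, including subnetworks, are tame.

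A *pin* $(y,f,q)$ requires $f(s_y)=q$, where $f:D_y\to E$ is a surjective homomorphism and $q$ is top in $E$. A *system* $(J,\tau)$ is a network with a set of pins. Its links and pins are its *items*.

An item is *basic* if its algebra $E$ is SI, and a basic item is called abelian or nonabelian according to $\mu_E$. Its strand is the strand of $(y,f^{-1}(\zeta_E))$. To *relax* it is to compose it with $E\to E/\mu_E$. Every item is equivalent to a set of basic ones.

A system is *critical* if its items are basic, it is unsatisfiable, and relaxing any one item makes it satisfiable. We drop variables that occur in no item, so critical systems are connected. By decomposing and relaxing items, every unsatisfiable system yields a *critical relaxation*. This contains, unchanged, each basic item whose relaxation alone would make the original system satisfiable.

**Lemma 12.** In a critical system with one variable and no links, either there are exactly two pins, both nonabelian, or all pins $(y,f_i,q_i)$ are abelian and the congruences $f_i^{-1}(\zeta_{E_i})$ coincide.

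*Proof.* There are $n\ge2$ pins. Let $s_i$ be a top element satisfying all of them with the $i$-th relaxed. If pin $i$ is abelian, apply Lemma 11 to $f_i,f_j,s_i,s_j$ for each $j\ne i$. Here $\gamma$ is the meet of the kernels of all pins, with $i$ and $j$ relaxed.

Suppose all pins are nonabelian and $n\ge3$. Apply Lemma 9 to chains pulled back from the $E_i$ that pass through the monolith classes of the $q_i$. By criticality all $n$ sets remain, as block steps inside these classes.

By Lemma 10, in the relation between $D_y/\bigwedge_{j\ne i}\ker f_j$ and $E_i$, linkedness cannot contain $\mu_{E_i}$. It is therefore trivial on $E_i$, that is, $\bigwedge_{j\ne i}\ker f_j\le\ker f_i$.

Factor out the meet of all kernels, and put $\alpha_i=\ker f_i\wedge\bigwedge_{j>3}\ker f_j$ for $i\le3$. These three congruences have pairwise meet $0$. So $\alpha_2$ and $\alpha_3$ centralize $\alpha_1$, and $\alpha_1\wedge(\alpha_2\vee\alpha_3)$ is abelian. It contains $(s_2,s_3)$, which $f_2$ separates. By (F3), $\mu_{E_2}$ is abelian, a contradiction. ∎

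**Proposition 13.** If $J$ is tame and $(J,\tau)$ is critical, then one of the following holds.

- **(N)** All items are nonabelian, $\tau$ has two pins, and some walk between their variables has no realization satisfying both.
- **(A)** All items are abelian, and all have strand $J$ with the same congruences.

We first derive consequences, which will also be used in the induction. For a surjection $h:D_v\to E$, let $T(J,\tau,h)$ be the set of $q\in E$ such that every walk from a pin of $\tau$ to $v$ has a realization that satisfies this pin and ends in $h^{-1}(q)$. It is an intersection of finitely many firm sets, so it is empty or firm.

**Lemma 14.** Let $J$ be tame, and assume Proposition 13 for the critical relaxations of all systems on $J$. Let $(J,\tau)$ be satisfiable.

(a) If $(v,h,q)$ is a nonabelian basic pin whose relaxation is in $\tau$, and $q\in T(J,\tau,h)$, then adding it preserves satisfiability.

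(b) $(J,\tau)$ has a top solution. Moreover, a homomorphism from its solution set to an abelian algebra takes each of its values at a top solution.

(c) Every top solution of $J$ is a top element of the algebra of solutions of $J$.

*Proof.* (a) Otherwise a critical relaxation contains the new pin and is of type (N). Its walk contradicts $q\in T(J,\tau,h)$.

For (b) and (c), go through all SI quotients $h:D_v\to E$ in order of increasing $|E|$, and pin them one by one. When $h$ is reached, its value modulo $\mu_E$ is already fixed to a top element, which we add as a pin. Let $X$ be the image under $h$ of the current solution set.

If $\mu_E$ is abelian, every element of $X$ is top both in $X$ and in $E$. Otherwise (a) gives $\mathrm{Top}(T)\subseteq X\subseteq T$ for the current set $T=T(J,\tau,h)$. In both cases, using Lemma 8(d) in the second, we can choose a top value that keeps a prescribed value of the homomorphism attainable. This proves (b).

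For (c), start without pins and follow the given solution. Its value is top in $X$, again by Lemma 8(d). So each solution set is stable in the previous one. ∎

*Proof of Proposition 13.* We use induction on the multiset of the sizes $|E_e|$. Deleting or relaxing a link decreases it. If there are no links, Lemma 12 applies. Write $J^e$ for $J$ with $e$ relaxed, and $\sigma|_W$ for the pins of $\sigma$ on variables of $W$.

Given a strand $W$ and a top assignment $t$, the *boundary pins* are the pins $(z,f,f(t_z))$ for all ends $(z,f)$ of links outside $W$ with $z$ in $W$.

**Claim.** Let $(J,\sigma)$ be unsatisfiable, and let $o$ be an abelian basic item whose strand $W$ is not $J$. If relaxing $o$ gives a system with a top solution $t$, then $(W,\sigma|_W)$ is unsatisfiable.

To see this, add the boundary pins to $(W,\sigma|_W)$. A solution of this system, completed by $t$, would solve $(J,\sigma)$. So it has a critical relaxation, which contains $o$ and by induction is of type (A). Each pin of this relaxation at a variable $z$ has kernel below $\zeta_z$. Links outside $W$ do not carry $\zeta_z$, so no boundary pin contributes. This proves the Claim.

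**Step 1: every abelian link $e$ has strand $J$.** By Lemma 14(b), $(J^e,\tau)$ has a top solution. If the strand were not $J$, the Claim would contradict criticality.

**Step 2: if some link $e=(y,f,z,g)$ is nonabelian, then the pins are as in (N).** Let $s$ be a top solution of $(J^e,\tau)$, and let $\bar q$ be the monolith class containing $f(s_y)$ and $g(s_z)$. Let $\sigma$ extend $\tau$ by pinning both ends of $e$ to $\bar q$.

Suppose $T(J^e,\sigma,f)$ and $T(J^e,\sigma,g)$ meet. Then they share a top element $q$. By Lemma 14(a) we can pin $f$ to $q$. By the cycle-consistency of $J$ and Lemma 14(a) again, we can then pin $g$ to $q$. This solves $(J,\tau)$, so the two sets are disjoint.

By cycle-consistency, walks from the two added pins exclude no element of $\bar q$. So finitely many walks in $J^e$, from pins of $\tau$ to one of the two ends of $e$, together exclude all of $\bar q$. Let $A$ be the algebra of tuples consisting of a *centre* $q\in E_e$ and a realization of each of these walks ending over $q$.

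On $A$ we have an unsatisfiable set of pins: one for each walk, and the pin $\bar q$ on the centre. The walk pins form two groups, according to the end of $e$. Either group together with $\bar q$ is satisfiable, by using $s$.

Keeping $\bar q$, relax the walk pins to basic pins as far as unsatisfiability allows. Suppose a remaining walk pin $p$ is abelian. Take a top element of $A$ satisfying everything with $p$ relaxed, and let $q$ be its centre. The group of $p$ together with the pin "centre $=q$" is unsatisfiable, since the groups interact only through the centre. Relaxing $p$ makes it satisfiable. So does relaxing the nonabelian centre pin, by $s$. This contradicts Lemma 12.

Thus the remaining walk pins are nonabelian. Now relax $\bar q$ as well, to reach a critical system. By Lemma 12 it has two pins, and because of $s$ they are walk pins from different groups. Joining their walks through $e$ gives a walk of $J$ with no realization satisfying both. By cycle-consistency they come from different pins of $\tau$. By criticality they are exactly the pins of $\tau$.

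**Step 3: if some link $e=(y,f,z,g)$ is abelian, then all pins are abelian and have the same strand and congruences as $e$.** Let $\zeta_v$ be the congruences of the strand $J$ of $e$. Assume $\tau\ne\emptyset$. Let $A$ be the algebra of solutions of $J^e$, and define the *defect*
$$d:A\to E_e^\Delta,\qquad d(x)=\delta(f(x_y),g(x_z)).$$
The solutions of $J$ are the elements of $d^{-1}(Z)$.

Take a top solution $s$ of $(J^e,\tau)$, and let $b$ be the pin fixing the $\zeta_y$-class of $s_y$. The system $(J,\{b\})$ is satisfiable, by tameness if $\zeta_y\ne1$ and by criticality otherwise. Relax $\tau$ as far as possible to a set $\tau'$ of basic pins with $(J,\tau'\cup\{b\})$ unsatisfiable. Then $\tau'\ne\emptyset$. It suffices to prove the assertion for $\tau'$. Its pins then imply $b$ on solutions of $J$, so $\tau'=\tau$ by criticality.

Fix $o=(v,h,q)\in\tau'$, with algebra $E'$ and strand $W$. Let $\sigma$ be $\tau'\cup\{b\}$ with $o$ relaxed, and let $S\ni s$ be the solution set of $(J^e,\sigma)$. Because of $b$, the set $d(S)$ lies in one monolith class, so it is abelian. It meets $Z$, so Lemma 14(b) gives a top solution $t$ of $(J,\sigma)$.

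*Case 1: $W=J$.* By tameness, $d$ and $h$ are onto modulo the respective centralizers. By Lemma 14(c), $s$ and $t$ are top in $A$. Apply Lemma 11 to $d$ and $h$, with $\gamma$ the meet of the kernels of the pins in $\sigma$. It shows that $o$ is abelian, and that $\zeta_v$ and $\zeta'_v=h^{-1}(\zeta_{E'})$ agree on the $v$-values of $A$.

The network $J$ carries both congruences, hence their meet. By tameness, these values meet every class of $\zeta_v\wedge\zeta'_v$. Therefore $\zeta_v=\zeta'_v$.

*Case 2: $W\ne J$ and $o$ is abelian.* By the Claim, $W$ with its pins from $\tau'\cup\{b\}$ is unsatisfiable. A critical relaxation contains $o$ because of $t$, and contains $e$ because of $s$. By induction, $o$ and $e$ have the same congruences there, hence the same strand in $J$. This contradicts Step 1.

*Case 3: $W\ne J$ and $o$ is nonabelian.* Put $T=T(J^e,\sigma,h)$. Then $\mathrm{Top}(T)\subseteq h(S)\subseteq T$. Take a chain $T=B_0>\dots>B_n=\{q\}$. Let $i<n$ be maximal such that some solution of $(J,\sigma)$ has its $h$-value in $B_i$. By Lemmas 8(d) and 14(b), we may re-choose $t$ as a top solution of $(J,\sigma)$ with $h(t_v)\in B_i$.

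If $B_{i+1}$ absorbed $B_i$, the corresponding subsets of $S$ would have the same image under $d$, contradicting the choice of $i$. So $B_{i+1}$ is a fibre of some $\varphi:B_i\to M$, with $M$ simple and absorption-free.

The system $(W,\sigma|_W\cup\{o\})$ is satisfiable. Otherwise, as in Case 2, a critical relaxation would contain both the nonabelian $o$ and the abelian $e$. Hence the firm set $U=B_i\cap T(W,\sigma|_W,h)$ contains both $q$ and $h(t_v)$, and so $\varphi(U)=M$.

Now add the boundary pins of $t$ one at a time. Each replaces $U$ by its intersection with the neighbourhood of a top element, in a relation between the algebra of a link outside $W$ and $E'$. The intersection contains $h(t_v)$. Since that link does not carry the congruence of $W$, linkedness on $E'$ is nonzero and so contains $\mu_{E'}$. By Lemma 10, $\varphi(U)=M$ is preserved.

In the end $U\cap B_{i+1}$ is firm and contains a top element. By Lemma 14(a), this is the $h$-value of a solution of $W$ satisfying $\sigma|_W$ and the boundary pins. Completing this solution by $t$ contradicts the choice of $i$. So only Case 1 occurs.

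**Conclusion.** If some link is nonabelian, Steps 2 and 3 show that all links are, and (N) holds. Otherwise all links are abelian and have strand $J$. If $\tau\ne\emptyset$, Step 3 gives (A). If $\tau=\emptyset$, then $J$ is unsatisfiable, so by tameness the congruences of all links are full. Again (A) holds. ∎

### 4.3 The Algorithm

For a tame network $J$, let $U_y$ be the set of $y$-values of its top solutions.

**Lemma 15.** If $J$ is tame and satisfiable, there are operations $m_y:U_y^4\to U_y$ that preserve the links and satisfy the 3-edge identities
$$m_y(b,b,a,a)=m_y(b,a,b,a)=m_y(a,a,a,b)=a.$$

*Proof.* The *indicator network* has variables $(y,\bar a)$ with $\bar a\in U_y^4$. For each link $(y,f,z,g)$ of $J$, it has a copy between $(y,\bar a)$ and $(z,\bar b)$ whenever $f(\bar a)=g(\bar b)$. It is a cover of $J$, so it is tame. Its algebra of solutions $F$ contains the four projections $\pi_1,\dots,\pi_4$, and a constant solution for each top solution of $J$. The latter are top in $F$ by Lemma 14(c).

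For $i\le3$, let $h_i$ restrict a solution to the variables occurring in the $i$-th identity, and let $u_i$ be the required values there. Each required value is taken by a constant solution, so it is top in the corresponding projection of $F$. Thus $S_i=h_i^{-1}(u_i)$ is stable. We have $\pi_4\in S_1\cap S_2$, $\pi_3\in S_1\cap S_3$ and $\pi_2\in S_2\cap S_3$.

In the relation $(h_1,h_2)(S_3)$, the images of $\pi_3,\pi_1,\pi_2$ form a path from $u_1$ to $u_2$. Let $L\subseteq S_3$ be the preimage of this connected component. It is stable, since it is a congruence class of $S_3$ containing a top element of $S_1\cap S_3$.

Suppose $S_1\cap S_2\cap L=\emptyset$. Apply Lemma 9, with the chains for $S_1,S_2$ pulled back along $h_1,h_2$, and move these two sets first. The three sets intersect pairwise, so we obtain block steps $C_1<B_1$ and $C_2<B_2$. Here $L\cap C_1\cap C_2$ is empty, while $L\cap C_1\cap B_2$ and $L\cap B_1\cap C_2$ are not.

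Apply Lemma 10 to the linked relation $(h_1,h_2)(L)$, the set $h_2(L\cap B_2)$, and the $h_1$-image of a top element of $L\cap C_1\cap B_2$. It gives an element of $L\cap C_1\cap C_2$, a contradiction.

So the identities are satisfiable, and by Lemma 14(b) a top solution satisfies them. It sends any four top solutions of $J$ to a top solution of $J$, so its values lie in the sets $U_y$. ∎

Below, *bounded* means bounded by a computable function of the template, and the exponents of all polynomials are absolute.

**Lemma 16.** For tame networks with domains of bounded size, one can find a solution, or determine that there is none, in polynomial time up to a bounded factor.

*Proof.* We construct polymorphisms incrementally, as Carbonnel [12] does for conservative templates. Add the links one at a time, obtaining tame networks $J_0\subset J_1\subset\cdots$. We maintain the sets $U_y$ and the operations $m_y$ for $J_i$. For $J_0$ they are found by exhaustive search.

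Given them, the few subpowers algorithm [19] solves any instance over the sets $U_y$ whose constraints are copies of links of $J_i$ or fix a value. Its exponent depends only on the arity of the edge operation. For several sorts, use the product of the boundedly many algebras $(U_y,m_y)$. A bounded number of arbitrary extra constraints can be handled by trying all values for their variables.

To pass to $J_{i+1}$, first compute the new sets by testing each value, with the new link as an extra constraint. If they are empty, there is no solution, by Lemma 14(b).

Otherwise solve the indicator network of $J_{i+1}$, with values in the old sets. The identities fix values, and the boundedly many copies of the new link are extra constraints. A solution exists by Lemma 15. As in that proof, any solution takes its values in the new sets, so it gives the new operations. At the end, a solution of the whole network is found by fixing values one by one. ∎

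*Proof of Theorem 7.* Turn the instance into a network $I$ with one variable for each original variable and each constraint, and with links given by projections. We may assume that $I$ is connected. The maps become surjective once cycle-consistency is established and each $E_e$ is restricted to the common image.

We maintain a global set of *marked* pairs $(y,a)$, which occur in no solution of $I$. A call $\mathrm{Visit}(J,L)$ takes a connected subnetwork $J$ and subalgebras $L_y\le D_y$ that contain at least one unmarked value overall. We require:

> (∗) A solution of $I$ that lies in $L_y$ for one variable $y$ of $J$ lies in $L_z$ for all variables $z$ of $J$.

The call either returns a solution of $J$ within $L$, or marks a new pair and aborts the whole recursion. It proceeds as follows.

1. Repeat two operations until neither changes anything. Replace $L_y$ by the subalgebra generated by its unmarked values. If a closed walk at $y$ violates cycle-consistency, replace $L_y$ by the subalgebra of values $a$ for which the walk has a realization from $a$ to $a$. If an unmarked value is removed, mark it and abort.
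2. For each $y$, each congruence $\zeta\ne1$ of $L_y$ and each $\zeta$-class containing an unmarked value, call Visit on the strand of $(y,\zeta)$, restricted to the corresponding classes. Identical calls are made only once.
3. Apply Lemma 16. Return the solution if there is one. Otherwise mark all values in $L$ and abort.

By (∗), step 1 removes no value of a solution of $I$, and (∗) is preserved. If a domain becomes empty, then by connectedness all do, and the call aborts. Step 1 takes polynomial time: walks define boundedly many relations for each pair of variables, and these can be generated by composition.

The calls in step 2 satisfy (∗), because the links of a strand preserve the class. Suppose they all return. The classes attained by solutions of a strand form a subalgebra of $L_y/\zeta$. It contains the classes of all unmarked values, which generate $L_y/\zeta$. So the network is tame, and step 3 is correct by (∗).

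We repeat $\mathrm{Visit}(I,D)$ until it returns a solution or all pairs are marked. There are at most $\sum_y|D_y|$ rounds. In a recursive call every domain is strictly smaller, so the depth is bounded. Each variable and each link of a call occurs in boundedly many of its children. Hence the total size of all calls in one round is a bounded multiple of $|I|$. ∎

## 5 Main Results

**Theorem 17 (Main Results 1 and 2).** Let $\mathbb Q$ be an r.e. class of OMQs. Assuming FPT ≠ W[1], the following are equivalent:

1. p-OMQ($\mathbb Q$) is fpt;
2. every member of $\mathbb Q$ has PTime data complexity, and $\mathbb Q$ has bounded semantic submodular width;
3. all templates of $\mathbb Q$ have cyclic polymorphisms, and its obstructions have bounded submodular width.

If these fail, then some member of $\mathbb Q$ is coNP-hard or p-OMQ($\mathbb Q$) is W[1]-hard.

### 5.1 The Upper Bound

We represent the matches of a pattern implicitly, using variables whose values are sets of colourings. Cyclic polymorphisms, unlike many other tractability witnesses, lift to such sets.

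**Lemma 18.** A connected OMQ $Q$ of width at most $k$ whose template has a cyclic polymorphism can be evaluated in time $f(Q)|D|^{O(k)}$.

*Proof.* Let $\Gamma$ be the domain of the template. By Lemma 3(3), we must find a colouring $\chi$ with $\chi\circ h\in R_G$ for all $h:G\to D$, where $G$ ranges only over structures of width at most $k+1$.

Apply (K1) to each such $G$. Make each listed decomposition a rooted tree with at most two children per node and an empty root bag. Let $F_t$ be the set of elements that occur below the node $t$ but not in its bag $\beta_t$. It is the disjoint union of the sets $\beta_{t'}\setminus\beta_t$ and $F_{t'}$, over the children $t'$ of $t$.

We build a CSP instance with a variable $\chi(a)\in\Gamma$ for each element $a$ of $D$. For each node $t$ and each listed assignment $h$ of its bag, it also has a variable $X_{t,h}$ ranging over the subsets of $\Gamma^{F_t}$. For every choice of listed assignments $h_{t'}$ at the children that agree with $h$, impose
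$$X_{t,h}\ \supseteq\ \prod_{t'}\Big(\{\chi\circ h_{t'}|_{\beta_{t'}\setminus\beta_t}\}\times X_{t',h_{t'}}\Big).$$
At a leaf, the product consists of the empty map. At the root, impose $X\subseteq R_G$.

For a given $\chi$, the least sets satisfying the inclusions record the colourings of all extensions of $h$. So the instance is satisfiable iff $D$ has a good colouring. Its size is $f(Q)|D|^{O(k)}$, and its template depends only on $Q$.

Let $w$ be a cyclic polymorphism of arity $p$. Extend it to sets by
$$w(X_1,\dots,X_p)=\{w(c_1,\dots,c_p): c_i\in X_i\}.$$
This operation is cyclic. It preserves inclusions, commutes with singletons and products, and preserves being a subset of $R_G$. It therefore preserves all our constraints. Taking the product of the sorts gives a single template with a cyclic polymorphism, and Theorem 7 applies. ∎

### 5.2 The Lower Bound

**Lemma 19.** For every $\ell$, each hypergraph of sufficiently large submodular width has the following property. For every graph on $[\ell]$ of maximum degree three, there are hyperedges $e_1,\dots,e_\ell$ and, for each graph edge $ij$, a random path from $e_i$ to $e_j$, such that the expected number of these paths meeting any one hyperedge is at most 600.

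*Proof.* A *mixer* consists of a distribution $\nu$ on cliques and a random path between every ordered pair of cliques. Let $P$ be its path between two independent $\nu$-random cliques. Its *load* is the maximum, over hyperedges, of the probability that $P$ meets the hyperedge.

Take a mixer of minimum load $\varepsilon$, which exists by compactness. The flows of (K2) give load $O(k^{-1/2})$, so we may assume $\varepsilon\le1/\ell$.

Using auxiliary randomness, greedily choose disjoint events $\Omega_1,\Omega_2,\dots$ of probability $\varepsilon/100$ each, such that on $\Omega_i$ the path $P$ meets a fixed hyperedge $e_i$. Call an outcome *used* if it lies in one of these events.

Suppose the process stops with at most $1/10$ of the probability used. Then each hyperedge is met by an unused $P$ with probability less than $\varepsilon/100$. Call a clique *light* if a path starting there is used with probability at most $1/3$. The light cliques have $\nu$-measure at least $0.7$.

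Connect two light cliques by sending a path from each to a common $\nu$-random clique, conditioned on both paths being unused. This condition has probability at least $1/3$. With $\nu$ conditioned on light cliques, we get a mixer of load at most $2\cdot3\cdot\varepsilon/70<\varepsilon$, a contradiction. So there are at least $\ell$ events.

For each $i$, sample $P$ given $\Omega_i$ and follow it from $e_i$ back to its first clique. Continue with a fresh mixer path to an independent $\nu$-random clique. Let $p_i(e)$ be the probability that this walk meets $e$. As the events are disjoint,
$$\sum_i p_i(e)\le(100/\varepsilon)(\varepsilon+\varepsilon)=200.$$
For a graph edge $ij$, use the same final clique for $i$ and $j$, join the two walks and shorten the result to a path. It meets $e$ with probability at most $p_i(e)+p_j(e)$. Summing over the graph edges gives at most 600. ∎

**Lemma 20.** If the obstructions of an r.e. class $\mathbb Q$ have unbounded submodular width, then p-OMQ($\mathbb Q$) is W[1]-hard.

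*Proof.* We reduce from the following problem. Given a graph on $[\ell]$ of maximum degree three, assign a string of $\lceil\log n\rceil$ bits to each edge, subject to a listed constraint at each vertex on its incident edges. It is W[1]-hard in $\ell$. Indeed, encode Clique with one vertex per sought vertex and one per sought edge, and split the vertices of high degree into paths.

Enumerate $\mathbb Q$ until some obstruction $G$ of a conjunct $Q_j$ of a member $Q$ has paths as in Lemma 19, with each $e_i$ the element set of a fact. This can be tested by linear programming.

Distribute the bits of each graph edge among its paths according to their probabilities, rounding by at most one bit per path. The paths meeting any fact then carry at most $600\lceil\log n\rceil+f(G)$ bits.

Define a coloured structure $B$. Its elements are the pairs $(v,a)$, where $v\in G$ and $a$ assigns the bits of the paths through $v$. The colour of $(v,a)$ is that of $v$. For each fact of $G$, consider all assignments to the bits of the paths meeting it that satisfy the constraint of every $i$ for which $e_i$ is its element set. Add the corresponding facts to $B$. Then $B\to G$, and $B$ has size $f(G)n^{O(1)}$.

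A solution gives a homomorphism $G\to B$. Conversely, as $G$ is a core, any homomorphism $G\to B$ can be composed with an automorphism to take the form $v\mapsto(v,a_v)$. Consecutive elements of a path agree on its bits, so these assignments combine into a solution.

Lemmas 6 and 2 turn $B$ into a database that satisfies $Q$ iff $G\to B$. ∎

*Proof of Theorem 17.* Note that FPT ≠ W[1] implies P ≠ NP.

(1 ⇒ 3) If a template has no cyclic polymorphism, then some member is coNP-hard by Lemmas 4 and 2. If the obstructions have unbounded width, Lemma 20 applies. This also proves the last sentence of the theorem.

(3 ⇒ 2) Every member is in PTime by Lemma 18. Each conjunct is equivalent to the OMQ whose patterns are its obstructions. Lemma 2 then bounds the semantic width.

(2 ⇒ 1) Let $k$ bound the semantic width. Given $Q\in\mathbb Q$, enumerate OMQs until an equivalent one of width at most $k$ is found. Its conjuncts have width at most $k$, and they are in PTime by Lemma 2. By Lemma 4, their templates have cyclic polymorphisms. Evaluate each of them with Lemma 18. ∎

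## 6 The Bounded Arity Case and Description Logics

If all arities are at most $r$, then $\mathrm{smw}\le\mathrm{tw}+1\le r\cdot\mathrm{smw}$; for the second inequality use $b(X)=|X|/r$. So Theorem 17 then holds with treewidth. For description logics, it remains to express the criterion inside the language itself.

*Proof of Main Result 3.* The translation into MDDLog is effective [7], so Theorem 17 applies. Over a schema of arity at most two, $(\Gamma,\mathbf S,\mathcal F)$ is itself an ($\mathcal{ALC}$, UCQ) OMQ, with the single axiom $\top\sqsubseteq\bigsqcup\Gamma$. This gives the "only if" direction.

For the converse, consider an ($\mathcal{ALCI}$, UCQ) OMQ whose CQs have treewidth at most $k$ and at most $m$ variables. Call two pointed models of the ontology equivalent if:

- their points satisfy the same subconcepts of the ontology and the same concept names of the OMQ; and
- the same rooted structures with at most $m+1$ elements, over the symbols of the OMQ, map into them.

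Use the finitely many classes as colours, and fix a representative of each. For a coloured $A$, let $A^+$ attach the representatives at its elements.

We take two kinds of patterns. The first are single coloured facts that contradict the concepts prescribed at their elements. The second are the coloured contractions $T^\flat$ of the CQs $T$, formed as in Lemma 3(3), for which $T\to(T^\flat)^+$. All patterns have treewidth at most $\max(k,1)$.

If $D$ has a valid colouring, then $D^+$ is a model of the ontology in which the UCQ fails. Conversely, given such a model, colour each element of $D$ by its class in that model. No pattern of the first kind occurs. A match of a CQ in $D^+$ would transfer to the model, by replacing the part inside each representative. So the colouring is valid.

The OMQ therefore has semantic width at most $\max(k,1)+1$, and Theorem 17 gives the "if" direction. ∎

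In particular, under the same assumption, an r.e. class of $\mathcal{ALCI}$ OMQs with acyclic UCQs is fpt as soon as each member has polynomial data complexity.

## 7 Conclusions and Future Work

For monadic disjunctive Datalog, and hence for UCQs under $\mathcal{ALCI}$ and unary negation ontologies, there are exactly two sources of parameterized intractability: a template without a cyclic polymorphism, and obstructions of unbounded submodular width. Templates and obstructions are both computable from the OMQ.

Our language derives only unary predicates, so the theorem complements the one for guarded TGDs [15] and does not contain it. A common generalization to disjunctive guarded TGDs would need versions of Lemmas 4 and 5 for colours on overlapping tuples, which we have not proved. Counting and enumerating answers to non-Boolean OMQs with disjunction is a further direction.

## References

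1. M. Abo Khamis, H. Q. Ngo, D. Suciu. PANDA: query evaluation in submodular width. arXiv:2402.02001.
2. P. Barceló, V. Dalmau, C. Feier, C. Lutz, A. Pieris. The limits of efficiency for open- and closed-world query evaluation under guarded TGDs. PODS 2020.
3. P. Barceló, C. Feier, C. Lutz, A. Pieris. When is ontology-mediated querying efficient? LICS 2019.
4. L. Barto, Z. Brady, A. Bulatov, M. Kozik, D. Zhuk. Unifying the three algebraic approaches to the CSP via minimal Taylor algebras. TheoretiCS 3, 2024.
5. L. Barto, M. Hadek, D. Zhuk. Toward a uniform algorithm and uniform reduction for constraint problems. arXiv:2604.06335.
6. L. Barto, M. Kozik. Absorbing subalgebras, cyclic terms, and the constraint satisfaction problem. LMCS 8(1), 2012.
7. M. Bienvenu, B. ten Cate, C. Lutz, F. Wolter. Ontology-based data access: a study through disjunctive Datalog, CSP, and MMSNP. ACM TODS 39(4), 2014.
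8. M. Bodirsky, F. Madelaine, A. Mottet. A proof of the algebraic tractability conjecture for monotone monadic SNP. SIAM J. Comput. 50(4), 2021.
9. Z. Brady. Notes on CSPs and polymorphisms. arXiv:2210.07383.
10. A. Bulatov. A dichotomy theorem for nonuniform CSPs. FOCS 2017.
11. A. Bulatov, P. Jeavons, A. Krokhin. Classifying the complexity of constraints using finite algebras. SIAM J. Comput. 34(3), 2005.
12. C. Carbonnel. The dichotomy for conservative constraint satisfaction is polynomially decidable. CP 2016.
13. H. Chen, G. Gottlob, M. Lanzinger, R. Pichler. Semantic width and the fixed-parameter tractability of constraint satisfaction problems. IJCAI 2020.
14. T. Feder, M. Vardi. The computational structure of monotone monadic SNP and constraint satisfaction. SIAM J. Comput. 28(1), 1998.
15. C. Feier. Characterising fixed parameter tractability of query evaluation over guarded TGDs. arXiv, January 2021.
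16. J. Friedman. Relative expanders or weakly relatively Ramanujan graphs. Duke Math. J. 118(1), 2003.
17. C. Greenhill, S. Janson, A. Ruciński. On the number of perfect matchings in random lifts. Combin. Probab. Comput. 19, 2010.
18. M. Grohe. The complexity of homomorphism and constraint satisfaction problems seen from the other side. J. ACM 54(1), 2007.
19. P. Idziak, P. Marković, R. McKenzie, M. Valeriote, R. Willard. Tractability and learnability arising from algebras with few subpowers. SIAM J. Comput. 39(7), 2010.
20. G. Kun. Constraints, MMSNP and expander relational structures. Combinatorica 33(3), 2013.
21. M. Kundu, F. Panolan, S. Saurabh, J. Xue, M. Zehavi. After ETH: foundations of subexponential parameterized algorithms. arXiv:2612.03668.
22. C. Lutz, L. Sabellek, L. Schulze. Ontology-mediated querying on databases of bounded cliquewidth. arXiv:2205.02190.
23. D. Marx. Tractable hypergraph properties for constraint satisfaction and conjunctive queries. J. ACM 60(6), 2013; arXiv:0911.0801.
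24. J. Nešetřil, X. Zhu. On sparse graphs with given colorings and homomorphisms. J. Combin. Theory B 90, 2004.
25. R. Willard. Abelian congruences and similarity in varieties with a weak difference term. arXiv:2502.20517.
26. D. Zhuk. A proof of the CSP dichotomy conjecture. J. ACM 67(5), 2020.
27. D. Zhuk. A simplified proof of the CSP dichotomy conjecture and XY-symmetric operations. arXiv:2404.01080.
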